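\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,float}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\gap}{\operatorname{gap}}

\begin{document}

\title{Regret Matching as a Jacobi Scheme:\\ Failure of Nash Convergence in Three-Player Potential Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a negative answer to the long-standing question of whether regret matching, run simultaneously by all players with exact payoff feedback, approaches Nash equilibrium in every finite potential game. The strongest negative result known so far was an exponential lower bound on the time it needs. We show that: i) regret matching is a \emph{Jacobi best-response} scheme on linearized surrogates, whose proximal weights are set by the regrets and stay bounded; ii) there is a symmetric \emph{three-player} identical-interest game in which the algorithm, started from zero regrets and uniform strategies, has Nash gap above a positive constant at \emph{every} iteration; and iii) three is the smallest possible number of players. The same construction shows that regret matching can stay away from all stationary points of a cubic polynomial on a simplex, which cannot happen for a quadratic.
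\end{abstract}

\section{Introduction}

\IEEEPARstart{M}{any} multi-agent systems consist of players whose incentives are aligned with a single function; routing, channel selection and team decision problems are typical cases. They are modeled as potential games \cite{MS}, and their Nash equilibria are the stationary points of the potential. One would like the players to reach such a point by updating in parallel, without knowing global constants such as a Lipschitz modulus. Regret Matching (RM) \cite{HM00}, which goes back to Blackwell's approachability theory \cite{Bl}, is a natural candidate. Each player uses each action with probability proportional to its positive cumulative regret. The rule has no parameters, and it underlies the standard solvers for large zero-sum games \cite{CFR}.

The no-regret property only guarantees that the empirical distribution of play approaches the coarse correlated equilibria. Whether RM approaches \emph{Nash} equilibria in potential games is a question that \cite{A25} traces to \cite{MAS,KPT} and describes as open for two decades. The positive results in the literature restrict the game or change the rule. Two-person potential games were treated in \cite{HM03}; see also \cite{VZ}. Fading memory and inertia were added in \cite{MAS}. The variant RM$^+$, which resets negative regrets to zero, was shown in \cite{A25} to find an $\varepsilon$-equilibrium in a number of rounds polynomial in $1/\varepsilon$, and constant regret and faster rates for it were obtained in \cite{DJ}. On the negative side, \cite{A25} constructs two-player $m\times m$ identical-interest games in which RM needs $m^{\Omega(m)}$ rounds to reach an approximate equilibrium. That bound leaves open whether RM always gets there eventually.

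We prove that it does not. Our counterexample: \emph{i)} is a finite symmetric game with three players and a common payoff; \emph{ii)} uses the standard initialization; and \emph{iii)} keeps all the iterates, and eventually their time averages, a fixed distance away from the equilibria. Thus no bound on the convergence time exists, however large and however dependent on the game. A companion result for two players shows that the number three cannot be lowered.

RM resembles the decomposition by partial linearization of Scutari, Facchinei, Song, Palomar, and Pang \cite{SFSPP}. They observed that simultaneous best responses to proximally regularized surrogates give a direction of improvement as soon as the surrogates have the correct gradient; the surrogates need not bound the objective. On one hand, a similar ascent inequality holds for RM and shows that the total size of its overshooting steps, measured in squared norm, is finite. On the other hand, the proximal weight of RM may stay forever below the level at which a full Jacobi step is safe. We exploit this with infinitely many small overshoots of summable cost.

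Sec.~\ref{sec:form} states the problem, and Sec.~\ref{sec:br} develops the best-response view of RM. The counterexample is given in Sec.~\ref{sec:three}, and the two-player case in Sec.~\ref{sec:two}. Sec.~\ref{sec:rel} discusses scope and related techniques, and Sec.~\ref{sec:concl} concludes. All proofs are in the Appendix.

\section{Problem Formulation}\label{sec:form}

There are $I$ players. Player $i$ has at most $m$ actions and chooses a point $x_i$ of the corresponding probability simplex $\mathcal K_i$. The common goal is
\begin{equation}\label{eq:prob}
\text{maximize } U(x)\quad\text{subject to } x\in\mathcal K\triangleq\textstyle\prod_i\mathcal K_i .
\end{equation}

\noindent\textbf{Assumption.} Throughout, $U$ is a polynomial, and $L$ is a Lipschitz constant of $\nabla U$ on $\mathcal K$.

The instantaneous regret vector of player $i$ and the Nash gap are
\[
r_i(x)\triangleq\nabla_{x_i}U(x)-\big(x_i^T\nabla_{x_i}U(x)\big)\mathbf 1,\qquad \gap(x)\triangleq\max_{i,a}r_{ia}(x)\ge0 .
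\]
The gap vanishes exactly at the stationary points of \eqref{eq:prob}. Since $r_{ia}$ is the derivative of $U$ toward the vertex $a$ of $\mathcal K_i$, it depends only on the restriction of $U$ to $\mathcal K$.

\noindent\emph{The main example.} In a finite exact potential game, let $U$ be the multilinear extension of the potential. Then $r_{ia}(x)$ is what player $i$ gains by deviating to action $a$, and the stationary points are the Nash equilibria. In an identical-interest game, $U$ is the common payoff.

Algorithm~\ref{alg:rm} is simultaneous RM in the form studied in \cite{A25}. We write $[\,\cdot\,]_+$ for the positive part, $\|\cdot\|$ for the Euclidean norm, and $\Delta$ for the change of a quantity in one iteration. We also set
\[
z_i^n\triangleq[R_i^n]_+,\qquad S_i^n\triangleq\mathbf 1^Tz_i^n,\qquad\rho_i^n\triangleq\|z_i^n\|,\qquad r_i^n\triangleq r_i(x^n).
\]

\begin{algorithm}[H]
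\textbf{Data:} $x^0\in\mathcal K$ and $R_i^0=0$ for all $i$. Set $n=0$.

\texttt{(S.1):} For all $i$, set $R_i^{n+1}=R_i^n+r_i(x^n)$.

\texttt{(S.2):} For all $i$, set $x_i^{n+1}=z_i^{n+1}/S_i^{n+1}$ if $z_i^{n+1}\ne0$, and $x_i^{n+1}=x_i^n$ otherwise.

\texttt{(S.3):} Increase $n$ by one and return to \texttt{(S.1)}.
\caption{Simultaneous Regret Matching}\label{alg:rm}
\end{algorithm}

\section{Regret Matching as a Best-Response Scheme}\label{sec:br}

We first explain informally how RM fits the scheme of \cite{SFSPP}, and then record some basic properties of RM.

\subsection{What does the ascent argument miss?}

Regard $U$ as a function of the unnormalized vectors $z_i$. Its gradient with respect to $z_i$ is $r_i/S_i$. With the price $\pi_i^n\triangleq z_i^n-R_i^n\ge0$, the update reads
\begin{equation}\label{eq:br}
z_i^{n+1}=\mathop{\rm argmax}_{z\ge0}\ \frac1{S_i^n}\Big\{(r_i^n-\pi_i^n)^T(z-z_i^n)-\tfrac12\|z-z_i^n\|^2\Big\}
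\end{equation}
whenever $S_i^n>0$. This is a Jacobi best response to a linearized, priced and regularized surrogate, taken with unit step-size. In the variables $x_i$, the proximal weight is of order $S_i^n$.

Two features separate \eqref{eq:br} from the convergent schemes of \cite{SFSPP}. First, nobody chooses the proximal weight large relative to $L$, so a step can decrease $U$. Second, the price depends on the past, so an action that is profitable now can be priced out. We will use the first feature to keep the iterates moving, and the second to keep them away from equilibrium.

\subsection{Properties of the best response}

\begin{proposition}\label{prop:br}
Run the iteration of Algorithm~\ref{alg:rm} from any regrets with $z_i^0=S_i^0x_i^0$, and let $G_i^n\triangleq(r_i^n)^T\Delta z_i^n$. Then:

\noindent(a) $r_{ia}^n\Delta z_{ia}^n\ge(\Delta z_{ia}^n)^2$ for every $a$, and
\[
\|\Delta z_i^n\|^2\le(\rho_i^{n+1})^2-(\rho_i^n)^2\le\min\{2G_i^n,\|r_i^n\|^2\};
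\]
(b) if $z_i^{n+1}\neq0$, then $\|\Delta x_i^n\|\le2\sqrt m\,\|\Delta z_i^n\|/S_i^{n+1}$ and
\[
\nabla_{x_i}U(x^n)^T\Delta x_i^n=\frac{G_i^n}{S_i^{n+1}}\ge\frac{S_i^{n+1}}{4m}\|\Delta x_i^n\|^2;
\]
(c) $\sup_n\rho_i^n<\infty$ and $\sum_nG_i^n<\infty$ for every $i$.
\end{proposition}
\begin{IEEEproof}See Appendix A.\end{IEEEproof}

Part (b) is the counterpart of \cite[Prop.~1(c)]{SFSPP}. Closely related one-step inequalities appear in \cite{A25}, and constant-regret bounds in \cite{DJ}; we claim no novelty for these estimates. What matters here is the upper bound in (a). An overshoot of size $\delta$ raises $\rho_i^2$ by only $O(\delta^2)$, so overshoots with square-summable sizes need never make the step safe.

\section{Nonconvergence with Three Players}\label{sec:three}

Our main result is the following.

\begin{theorem}\label{thm:main}
There is a finite symmetric three-player identical-interest game in which Algorithm~\ref{alg:rm}, started from the uniform strategies, satisfies
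\[
\inf_{n\ge0}\gap(x^n)>0\qquad\text{and}\qquad\liminf_{n\to\infty}\,\gap\Big(\frac1n\sum_{t<n}x^t\Big)>0 .
\]
The same conclusions hold for $I=1$ and some polynomial $U$ of degree three.
\end{theorem}
\begin{IEEEproof}See Appendix E.\end{IEEEproof}

Adding dummy players gives the result for every $I\ge3$. On symmetric profiles, a symmetric three-player game is the same as a cubic on one simplex. In the rest of this section we therefore take $I=1$ and drop the player index.

\subsection{The objective function}\label{sub:obj}

Let $\psi(\omega)\triangleq-1-\omega^2+8\omega^4-5\omega^6$. Since $\psi'(\omega)=2\omega(1-\omega^2)(15\omega^2-1)$, the points $-1,0,1$ are nondegenerate local maxima, with $\psi(0)=-1$ and $\psi(\pm1)=1$. In five variables $\theta,s,w,\xi_+,\xi_-$, put
\begin{equation}\label{eq:Q}
\omega\triangleq\frac w{s^3},\qquad e_\pm\triangleq\xi_\pm-s^4,\qquad
Q\triangleq s^{26}\big(\psi(\omega)+\theta\omega\big)-\frac12\sum_\pm(3\mp w)\,e_\pm^2 .
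\end{equation}
The first term of $Q$ is a polynomial divisible by $s^8$.

\noindent\textbf{Main features of the construction.} For small $s>0$, the first term has three adjacent ridges, near $\omega=-1,0,1$. Ascent along the ridge $\omega=\pm1$ takes $s$ from $\sigma$ to $2\sigma$ and moves $\theta$ by an amount of order $\pm\sigma^2$. Ascent along $\omega=0$ brings $s$ back and hardly moves $\theta$. The variables $\xi_\pm$ are probabilities of rarely used actions, on which RM overshoots. Their oscillations exert the force $\frac12(e_+^2-e_-^2)$ on $w$, which can carry the state from one ridge to the next. This raises $\rho^2$ by $O(\sigma^3)$. Hence $\theta$ can travel a fixed distance at cost $O(\sigma)$, and a summable sequence of scales $\sigma$ pays for infinitely many trips.

\noindent\textbf{Reduction to degree three.} We factor each monomial of $Q$ of degree above three as $f_0f_1\cdots f_K$, where $f_0=s^2$, the factor $f_K$ is quadratic, and the others are single variables:
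\begin{itemize}
\item $3\xi_\pm s^4=s^2\cdot\xi_\pm\cdot(3s^2)$ and $\mp w\xi_\pm s^4=s^2\cdot s\cdot s\cdot(\mp w\xi_\pm)$;
\item every other such monomial is divisible by $s^8$ and free of $\xi_\pm$, and we factor it as $s^2\cdot s\cdot s\cdots s\cdot s\cdot(cs^2)$, where $c$ is its coefficient.
\end{itemize}
For each monomial we introduce new variables $v_1,\dots,v_K,\lambda_1,\dots,\lambda_K$, and replace the monomial by
\[
f_Kv_K+\lambda_1(f_0-v_1)+\sum_{i=2}^K\lambda_i(f_{i-1}v_{i-1}-v_i).
\]
This expression is stationary in the new variables at $v_i^*=f_0\cdots f_{i-1}$, $\lambda_i^*=f_i\cdots f_K$, where it equals the monomial.

Call the resulting cubic $P$. Collect the new variables in $\chi=(v,\lambda)$, and let $\zeta=(\zeta_v,\zeta_\lambda)\triangleq\chi-\chi^*$. Expanding around $\chi^*$ gives the identity
\begin{equation}\label{eq:P}
P=Q-\zeta_\lambda^T(\mathrm{Id}-N)\zeta_v,
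\end{equation}
where each entry of the matrix $N$ is zero or one of $\theta,s,w,\xi_\pm$. When $s$ is small, $|\theta|\le1$, $w=O(s^3)$ and $\xi_\pm=O(s^4)$, the chosen order of the factors gives
\begin{equation}\label{eq:chi}
\chi^*=O(s^2),\quad\partial_s\chi^*=O(s),\quad\partial_{\xi_\pm}\chi^*=O(s^2),\quad\partial_w\chi^*,\ \partial_\theta\chi^*=O(s^4).
\end{equation}

\noindent\textbf{Actions and regrets.} The variables $\xi_\pm$ are the probabilities of two actions, whose regrets we denote by $R_\pm$. Let $d$ be the number of components of $y\triangleq(\theta,s,w,\chi)$. Each component is represented by its own pair of actions $a,a'$, as $(x_a-x_{a'})/\sqrt2$. This makes $P$ a cubic on a simplex.

We use only states in which the regrets of each pair are positive and have the form $b/(2d)\pm\bar y_i/\sqrt2$, with the same $b$ for all pairs. Then
\begin{equation}\label{eq:norm}
S=b+\sum_\pm[R_\pm]_+,\quad y=\frac{\bar y}S,\quad\xi_\pm=\frac{[R_\pm]_+}S,\quad
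\rho^2=\frac{b^2}{2d}+\|\bar y\|^2+\sum_\pm[R_\pm]_+^2 .
\end{equation}
With $\Pi\triangleq y^T\nabla_yP+\sum_\pm\xi_\pm\partial_{\xi_\pm}P$, one iteration of RM is exactly
\begin{equation}\label{eq:dyn}
\Delta\bar y=\nabla_yP,\qquad\Delta R_\pm=\partial_{\xi_\pm}P-\Pi,\qquad\Delta b=-2d\,\Pi .
\end{equation}
A state is determined by $R_\pm$, by $\zeta^{\rm u}\triangleq\zeta_v-\zeta_\lambda$ and $\zeta^{\rm c}\triangleq\zeta_v+\zeta_\lambda$, and by the slow variables $Y\triangleq(\bar\theta,\bar s,\bar w,b)$. We set
\[
E\triangleq|e_+|+|e_-|,\qquad Z\triangleq\|\zeta^{\rm u}\|_1+\|\zeta^{\rm c}\|_1,\qquad V\triangleq E+Z .
\]

\noindent\textbf{On the choice of the constants.} We fix a small $\eta>0$, then a sufficiently small $\epsilon>0$, and then a sufficiently large integer $k_0$. The constants implicit in $O(\cdot)$ and in $\asymp$ (equality up to positive constant factors) are absolute: they do not depend on $\eta$, $\epsilon$ or $k_0$.

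\subsection{Steering the iterates}

Call $\hat Y=(\hat\theta,\hat s,\hat w,\hat b)$ \emph{admissible} if
\[
|\hat\theta|\le2\epsilon,\qquad0<\hat s\le\epsilon^2,\qquad|\hat w|\le2\hat s^3,\qquad|\hat b-1|\le\epsilon .
\]
The \emph{local coordinates} of a state relative to $\hat Y$ are
\[
u_\pm=\frac{R_\pm}{\hat s^4}-1,\qquad p=\frac{\zeta^{\rm u}}{\hat s^{11/2}},\qquad q=\frac{\zeta^{\rm c}}{\hat s^{11/2}},\qquad h=\frac{Y-\hat Y}{\hat s^4}.
\]
In these coordinates we always use the maximum norm. A state is \emph{near} $\hat Y$ if its local coordinates have norm at most $4$. Near an admissible point we have $S=1+O(\epsilon)$, $s\asymp\hat s$, $E=O(s^4)$ and $Z=O(s^{11/2})$, and the paired regrets are positive.

\begin{lemma}\label{lem:step}
At every state near an admissible $\hat Y$,
\begin{align}
\Delta\bar\theta&=s^{26}\omega+O(s^4Z),\label{eq:th}\\
\Delta\bar s&=s^{25}\big(26\psi(\omega)-3\omega\psi'(\omega)+O(\epsilon)\big)+O(s^3E+sZ),\label{eq:s}\\
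\Delta\bar w&=s^{23}\big(\psi'(\omega)+\theta\big)+\tfrac12(e_+^2-e_-^2)+O(s^4Z),\label{eq:w}\\
\Delta(\zeta^{\rm u},\zeta^{\rm c})&=(\zeta^{\rm u},-\zeta^{\rm c})+O(\epsilon Z+s^2E+s^{26}),\label{eq:z}\\
0\le\Delta(\rho^2)&=O(V^2+s^{46}).\label{eq:rho}
\end{align}
If $R_+$ and $R_-$ are positive before and after the step, then also
\begin{equation}\label{eq:e}
\Delta e_\pm=-3e_\pm+O(\epsilon V+s^{26}).
\end{equation}
Finally, on the states near $\hat Y$, the step in local coordinates differs from the model map
\begin{equation}\label{eq:model}
(u_+,u_-,p,q,h)\mapsto\big(F(u_+),F(u_-),2p,0,h\big),\qquad
F(u)\triangleq\begin{cases}-2u,&u\ge-1,\\u+3,&u<-1,\end{cases}
\end{equation}
by a map whose supremum norm and Lipschitz constant are $O(\epsilon)$.
\end{lemma}
\begin{IEEEproof}See Appendix B.\end{IEEEproof}

The fixed point $0$ of $F$ is unstable, and it has the homoclinic orbit
\[
\cdots\mapsto-\tfrac3{16}\mapsto\tfrac38\mapsto-\tfrac34\mapsto\tfrac32\mapsto-3\mapsto0 .
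\]
So each of $u_\pm$ can either rest near $0$ or make an excursion and return, and the initial condition decides when it does so.

To make this precise, group the iterations in \emph{blocks} of five. A block \emph{obeys the command} $0$ if $R_+,R_->0$ at all six of its states. It obeys the command $\pm$, relative to $\hat Y$, if $\pm\bar w$ increases over the block by an amount $\asymp\hat s^8$. A \emph{patch with center} $\hat Y$ is a set of states given in local coordinates by
\[
(q,h)=\Gamma(\nu),\qquad\nu\triangleq(u_+,u_-,p),\quad\|\nu\|_\infty\le\tfrac14,
\]
where $\Gamma$ is $1$-Lipschitz and bounded by $1$.

\begin{lemma}\label{lem:steer}
Given a patch with admissible center $\hat Y$ and a command in $\{0,+,-\}$, there is a compact subset of the patch that five iterations map onto a new patch. The blocks starting in this subset stay near $\hat Y$ and obey the command.
\end{lemma}
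\begin{IEEEproof}See Appendix C.\end{IEEEproof}

\subsection{The schedule of commands}

Algorithm~\ref{alg:sched} applies Lemma~\ref{lem:steer} repeatedly, choosing each command from the center of the current patch. It is only a device for selecting an initial condition; the trajectory itself is unmodified RM. Let $\hat\omega\triangleq\hat w/\hat s^3$. To \emph{switch to} $\mu$ means to issue the command $\operatorname{sign}(\mu-\hat\omega)$ until $|\hat\omega-\mu|\le\eta/4$. To \emph{glide} means to issue the command $0$ repeatedly.

\begin{algorithm}[H]
\textbf{Data:} $\sigma_k\triangleq(k+k_0)^{-2}$, and the patch with center $(-\epsilon,\sigma_0,0,1)$ and $\Gamma=0$. Set $k=0$.

\texttt{(S.1):} Switch to $(-1)^k$, and then glide until $\hat s\ge2\sigma_k$.

\texttt{(S.2):} Switch to $0$, and then glide until $\hat s\le\sigma_k$.

\texttt{(S.3):} If $(-1)^k\hat\theta\ge\epsilon$, increase $k$ by one. Return to \texttt{(S.1)}.
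\caption{Selection of the Patches}\label{alg:sched}
\end{algorithm}

\begin{proposition}\label{prop:orbit}
All centers produced by Algorithm~\ref{alg:sched} are admissible, and some trajectory of \eqref{eq:dyn} passes through all the patches. Along it:

\noindent(a) $|\theta^n|\le3\epsilon$, $|b^n-1|\le\epsilon$, $b^0=1$, $|\Pi^n|<1$, and $(s^n,w^n,\xi^n_\pm,\chi^n)\to0$;

\noindent(b) there are an absolute constant $c_0>0$ and a number $C_0>0$ such that
\[
\sum_{t<n}(\theta^t-\alpha)^2\ge c_0\epsilon^2n-C_0\qquad\text{for all }n\ge0\text{ and }\alpha\in\mathbb R .
\]
\end{proposition}
\begin{IEEEproof}See Appendix D.\end{IEEEproof}

By (b), an extra action that pays $c_0\epsilon^2-(\theta-\alpha)^2$ has cumulative payoff bounded above, although it is profitable whenever $\theta$ is close to $\alpha$. Finitely many such actions cover the whole range of $\theta$. This is how Theorem~\ref{thm:main} follows.

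\section{The Two-Player Case}\label{sec:two}

The next result shows that neither the number of players nor the degree in Theorem~\ref{thm:main} can be reduced.

\begin{theorem}\label{thm:two}
If $U$ has degree at most two, then for every $x^0$ the iterates of Algorithm~\ref{alg:rm} converge to a point with zero gap. In particular, they converge to a Nash equilibrium in every two-player potential game.
\end{theorem}
\begin{IEEEproof}See Appendix F.\end{IEEEproof}

For a quadratic objective, the positive regrets are conserved along the directions of the limit set, up to a summable error. This excludes the drift of $\theta$ used above.

\section{Scope and Related Works}\label{sec:rel}

Theorem~\ref{thm:main} concerns simultaneous updates with expected-payoff feedback. It makes no claim about players who sample their actions, as in \cite{HM00}, or about alternating play in finite games, which is studied in \cite{A25,DJ,NAZS}. The example is finely tuned. Some payoffs are real numbers obtained by compactness, and we do not claim that the behavior survives a perturbation of the game.

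For the related follow-the-regularized-leader dynamics, exponential and doubly exponential lower bounds in potential games are given in \cite{A26a}, and nonconvergence in constrained optimization is the subject of \cite{A26b}. In a finite game the potential is analytic, and bounded iterates of methods that satisfy strong descent conditions converge for analytic objectives \cite{AMA}. This is why our construction relies on steps that decrease $U$.

Several tools come from elsewhere. The force that an oscillation exerts toward lower curvature is the self-stabilization effect described for gradient descent in \cite{DNL}. Lemma~\ref{lem:steer} is a graph transform argument of the classical kind \cite{HPS}. The chains in Sec.~\ref{sub:obj} are a Lagrangian form of the path representation of monomials used in algebraic complexity \cite{Va}. Negative regret is used in \cite{A25} to delay a profitable action; here it blocks such actions forever.

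\section{Conclusion}\label{sec:concl}

We viewed regret matching as a Jacobi best-response scheme with self-adjusting proximal weights, and showed that these weights can remain too small forever. As a result, simultaneous regret matching can stay away from Nash equilibrium in a potential game with three players, though not with two. It remains open whether this can happen in a fixed game for an open set of initial strategies.

\section*{Appendix}

\subsection{Proof of Proposition \ref{prop:br}}

We omit the indices $i,n$ and mark the next iterate by a prime. Since $z=Sx$, we have $r^Tx=r^Tz=0$.

(a): The first claim holds because $[\,\cdot\,]_+$ is nondecreasing and $1$-Lipschitz. If $z_a>0$ then $\Delta z_a\ge r_a$, so $z^T\Delta z\ge0$ and $\rho'^2-\rho^2\ge\|\Delta z\|^2$. If $z'_a>0$ then $\Delta z_a\le r_a$, so $\rho'^2-\rho^2\le2z'^T\Delta z\le2z'^Tr=2G$. Finally, $\rho'^2\le\|z+r\|^2=\rho^2+\|r\|^2$.

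(b): We have $\nabla_{x_i}U^T\Delta x=r^Tx'=G/S'$ and $S'\Delta x=\Delta z-(\mathbf 1^T\Delta z)x$. The second identity gives the bound on $\|\Delta x\|$, and $G\ge\|\Delta z\|^2$ gives the rest.

(c): A player with $z_i^n=0$ for all $n$ never moves and can be ignored. By (a), the others satisfy $\rho_i^n\ge\underline\rho>0$ from some time on. From that time, the descent lemma and (b) give
\[
\Delta U\ge\sum_i\Big(\frac{G_i}{S_i'}-\frac{2mL\|\Delta z_i\|^2}{S_i'^2}\Big).
\]
If $\rho_i'\ge4mL$, the subtracted term is at most $G_i/(2S_i')$. By (a), its sum over all other steps is at most $2mL(4mL)^2/\underline\rho^2$. As $U$ is bounded, $\sum_nG_i^n/S_i^{n+1}<\infty$. By (a) and $S'\le\sqrt m\rho'$, we have $G/S'\ge(\rho'-\rho)/(2\sqrt m)$. So $\rho_i^n$ and $S_i^n$ are bounded, and $\sum_nG_i^n<\infty$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:step}}

Differentiate \eqref{eq:P} with $\chi$ held fixed, and use \eqref{eq:chi} and $Z^2=O(s^4Z)$. The derivatives of $P-Q$ with respect to $\theta,w,s,\xi_\pm$ are $O(s^4Z)$, $O(s^4Z)$, $O(sZ)$, $O(s^2Z)$, respectively. Together with \eqref{eq:Q} and \eqref{eq:dyn}, this gives \eqref{eq:th}--\eqref{eq:w}. Since $N=O(\epsilon)$, we also get
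\[
\partial_{\xi_\pm}P=-(3\mp w)e_\pm+O(s^2Z),\qquad\nabla_\chi P=-(\zeta_\lambda,\zeta_v)+O(\epsilon Z).
\]
As $\chi=O(s^2)$, it follows that
\begin{equation}\label{eq:Pi}
\Pi=O(s^{26}+s^4E+s^2Z),\qquad\Delta R_\pm,\ \Delta S=O(E+s^2Z+s^{26}).
\end{equation}
Thus $\|r\|=O(V+s^{23})$. The paired regrets therefore stay positive, and Prop.~\ref{prop:br}(a) gives \eqref{eq:rho}.

The normalized variables change by $\Delta y=(\nabla_yP-y\Delta S)/S'$ and $\Delta\xi_\pm=(\Delta[R_\pm]_+-\xi_\pm\Delta S)/S'$, where $S'=1+O(\epsilon)$. Hence
\begin{gather*}
\Delta\theta,\ \Delta\xi_\pm=O(V+s^{26}),\qquad\Delta s=O(sV+s^{25}),\qquad\Delta w=O(s^3V+s^{23}),\\
\Delta\chi=-(\zeta_\lambda,\zeta_v)+O(\epsilon Z+s^2E+s^{26}).
\end{gather*}
By \eqref{eq:chi}, $\Delta\chi^*=O(s^2V+s^{26})$, and subtracting gives \eqref{eq:z}. If $R_\pm$ stay positive, then $\Delta\xi_\pm=-3e_\pm+O(\epsilon V+s^{26})$. Since $\Delta(s^4)=O(s^4V+s^{28})$, this gives \eqref{eq:e}.

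For the last claim, write $\mathcal O(\kappa)$ for a function of the local coordinates, on the cube of radius $4$, whose supremum norm and Lipschitz constant are both $O(\kappa)$. We have the rules
\[
\mathcal O(\kappa)\mathcal O(\kappa')=\mathcal O(\kappa\kappa'),\qquad[\mathcal O(\kappa)]_+=\mathcal O(\kappa),\qquad(1+\mathcal O(\epsilon))^{-1}=1+\mathcal O(\epsilon).
\]
The definitions give $S=1+\mathcal O(\epsilon)$, $s=\hat s(1+\mathcal O(\epsilon))$, $\theta=\mathcal O(\epsilon)$, $w=\mathcal O(\hat s^3)$, $\xi_\pm=\mathcal O(\hat s^4)$, $\zeta=\mathcal O(\hat s^{11/2})$, and
\begin{equation}\label{eq:eu}
e_\pm=\hat s^4\big(\max\{u_\pm,-1\}+\mathcal O(\epsilon)\big).
\end{equation}
The computations above involve only sums, products, positive parts and division by $S$ or $S'$; for $\Delta\chi^*$, expand the difference of each monomial one factor at a time. They therefore hold with $\mathcal O$ in place of $O$, once $E$ and $Z$ are replaced by $\hat s^4$ and $\hat s^{11/2}$. This yields
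\[
\Delta R_\pm=-3e_\pm+\mathcal O(\hat s^7),\quad
\Delta(\zeta^{\rm u},\zeta^{\rm c})=(\zeta^{\rm u},-\zeta^{\rm c})+\mathcal O(\epsilon\hat s^{11/2}+\hat s^6),\quad
\Delta Y=\mathcal O(\hat s^{13/2}).
\]
Rescaling, and using \eqref{eq:eu} and $\hat s^{1/2}\le\epsilon$, we obtain \eqref{eq:model} with an error $\mathcal O(\epsilon)$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:steer}}

Let $J_0\triangleq[-\frac1{64},\frac1{64}]$ and $J_1\triangleq[-\frac7{32},-\frac5{32}]$. The successive images of $J_1$ under $F$ are
\[
[\tfrac5{16},\tfrac7{16}],\quad[-\tfrac78,-\tfrac58],\quad[\tfrac54,\tfrac74],\quad[-\tfrac72,-\tfrac52],\quad[-\tfrac12,\tfrac12].
\]
The images of $J_0$ are $2^iJ_0$, $i\le5$. All these intervals are at distance at least $1/8$ from the kink $-1$. We have $F^5(u)=16u+3$ on $J_1$ and $F^5(u)=-32u$ on $J_0$.

Define a box $\mathcal B$ of vectors $\nu$ as follows. Under the command $\pm$, the coordinate $u_\pm$ ranges over $J_1$ and all others over $J_0$. Under the command $0$, all coordinates range over $J_0$. Five model steps act on $\mathcal B$ as an affine bijection $A$ onto the cube of radius $1/2$, and $A^{-1}$ is $\frac1{16}$-Lipschitz.

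By Lemma~\ref{lem:step}, the true block starting at $(\nu,\Gamma(\nu))$, $\nu\in\mathcal B$, stays within $O(\epsilon)$ of the model block. So it stays near $\hat Y$ and uses the same affine branches of $F$. Under the command $0$ we have $u_\pm>-1$ throughout, that is, $R_\pm>0$. Under the command $\pm$, \eqref{eq:eu} shows that the sums over the five steps satisfy
\[
\sum e_\pm^2\ge\big(\tfrac{25}{16}+1-O(\epsilon)\big)\hat s^8,\qquad\sum e_\mp^2\le\big(\tfrac1{12}+O(\epsilon)\big)\hat s^8 .
\]
By \eqref{eq:w}, $\pm\bar w$ then increases by at least $\hat s^8$ and at most $O(\hat s^8)$. So the command is obeyed.

The end point of the block has local coordinates
\[
\big(A\nu+g_1(\nu),\ (0,h(\nu))+g_2(\nu)\big),
\]
where $h(\nu)$ is the $h$-component of $\Gamma(\nu)$, and $g_1,g_2$ have supremum norm and Lipschitz constant $O(\epsilon)$. For $\|\nu'\|_\infty\le1/3$, the map $\nu\mapsto A^{-1}(\nu'-g_1(\nu))$ is a contraction of $\mathcal B$ into itself. Its fixed point is a $\frac18$-Lipschitz function of $\nu'$. The end points therefore include the graph of a $\frac14$-Lipschitz map $(\tilde q,\tilde h)$ over the cube of radius $1/3$, with $\tilde q=O(\epsilon)$.

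Take $\hat Y+\hat s^4\tilde h(0)$ as the new center. This changes $\hat s$ by $O(\hat s^4)$. Passing to the new local coordinates subtracts $\tilde h(0)$ from $h$, multiplies each coordinate by $1+O(\epsilon)$, and shifts $u_\pm$ by $O(\epsilon)$. The part of the graph over the new cube of radius $1/4$ is thus a patch. Its preimage in the graph of $\Gamma$ over $\mathcal B$ is the required compact set. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:orbit}}

Call one pass through (S.1)--(S.3) of Algorithm~\ref{alg:sched} a \emph{cycle}, and call the cycles with a given $k$ \emph{stage} $k$. We prove admissibility by induction. Suppose that the centers numbered $0,\dots,t-1$ are admissible. Then the patches $0,\dots,t$ are defined. Taking preimages in Lemma~\ref{lem:steer}, we get a trajectory of $t$ blocks that visits them and obeys the commands. We estimate any such trajectory. The upper bounds below apply also to its last, possibly unfinished, switch or glide.

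Write $\sigma=\sigma_k$ and $\bar\omega\triangleq\bar w/\bar s^3$, so that $\omega=\bar\omega+O(\epsilon)$. The term $o(1)$ tends to zero as $k_0\to\infty$, uniformly in $k$ and $t$. We show, one phase after another, that
\begin{equation}\label{eq:boot}
\sigma/2\le\bar s\le3\sigma,\qquad|\bar\omega|\le3/2,
\end{equation}
and that each cycle starts with $\bar s=(1+o(1))\sigma$ and $|\bar\omega|\le\eta$. In each phase we argue up to the first violation of \eqref{eq:boot}; the resulting bounds show that none occurs. At the ends of blocks, $Y$ differs from the current center by $O(\sigma^4)$, and so $\hat\omega=\bar\omega+O(\sigma)$.

\emph{Step 1: a switch to $\mu$.} By \eqref{eq:s}, a block changes $\bar s$ by $O(\sigma^{13/2})$, which affects $\bar\omega$ by $O(\sigma^{11/2})$. It moves $\bar w$ by an amount $\asymp\sigma^8$ in the commanded direction. So, while $|\hat\omega-\mu|>\eta/4$, each block reduces $|\bar\omega-\mu|$ by an amount $\asymp\sigma^5$. The switch therefore takes $O(\sigma^{-5})$ steps and ends with $|\bar\omega-\mu|\le\eta/2$. By \eqref{eq:s}, \eqref{eq:th} and \eqref{eq:rho}, the total variations of $\bar s$, $\bar\theta$ and $\rho^2$ during the switch are $O(\sigma^{3/2})$, $O(\sigma^{9/2})$ and $O(\sigma^3)$, respectively.

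\emph{Step 2: the glide after a switch to $\mu$.} Let $\Lambda\triangleq E+\|\zeta^{\rm u}\|_1-\|\zeta^{\rm c}\|_1$. By \eqref{eq:z} and \eqref{eq:e}, a step doubles the first two terms and annihilates the third, up to an error $O(\epsilon V+\sigma^{26})$. Hence
\[
\Delta\Lambda\ge V/2-O(\sigma^{26}).
\]
Since $|\Lambda|=O(\sigma^4)$, every initial part of the glide with at most $3^{26}\sigma^{-24}$ steps satisfies
\begin{equation}\label{eq:sumV}
\textstyle\sum V=O(\sigma^2).
\end{equation}
We work on such a part. From \eqref{eq:s}, \eqref{eq:w} and $E^2=O(\sigma^4V)$,
\[
\Delta\bar\omega=\frac{s^{23}}{(\bar s+\Delta\bar s)^3}\big(\psi'(\bar\omega)+O(\epsilon)\big)+O(V).
\]
The first term is $O(\sigma^{20})$. It points toward $\mu$ whenever $\eta/2\le|\bar\omega-\mu|\le\eta$, because $\mu$ is a nondegenerate maximum of $\psi$ and $\epsilon$ is small relative to $\eta$. Summing from the last time at which $|\bar\omega-\mu|\le\eta/2$ and using \eqref{eq:sumV}, we find that $|\bar\omega-\mu|\le\eta/2+O(\sigma^2)<\eta$ throughout. Consequently
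\begin{equation}\label{eq:glide}
\Delta\bar s=s^{25}\big(26\psi(\mu)+O(\eta)\big)+O(\sigma V),\qquad
\Delta\bar\theta=s^{26}\big(\mu+O(\eta)\big)+O(\sigma^4V).
\end{equation}
The last terms in \eqref{eq:glide} sum to $O(\sigma^3)$ and $O(\sigma^6)$. Apart from this error, $\bar s$ increases if $\mu=\pm1$ and decreases if $\mu=0$, by between $20(\sigma/3)^{25}$ and $30(4\sigma)^{25}$ per step. The distance to the stopping level is $(1+o(1))\sigma$.

The glide thus cannot last for the $3^{26}\sigma^{-24}$ steps allowed, so the estimates cover all of it. A complete glide lasts $\asymp\sigma^{-24}$ steps. It ends with $\bar s=(2+o(1))\sigma$ in (S.1), and with $\bar s=(1+o(1))\sigma$ in (S.2). By \eqref{eq:rho}, \eqref{eq:sumV} and $V=O(\sigma^4)$, it raises $\rho^2$ by $O(\sigma^6)$. Since $\sigma_{k+1}/\sigma_k=1+o(1)$, Steps 1 and 2 establish \eqref{eq:boot} and the conditions at the start of the next cycle.

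\emph{Step 3: cycles and stages.} By \eqref{eq:glide}, the first glide of a cycle increases $(-1)^k\bar\theta$ by an amount $\asymp\sigma^2$. The second glide changes it by $O(\eta\sigma^2)$, and the switches by $O(\sigma^{9/2})$. For small $\eta$, a complete cycle therefore increases $(-1)^k\bar\theta$ by an amount $\asymp\sigma^2$. It lasts $\asymp\sigma^{-24}$ steps, during which $\bar\theta$ varies by $O(\sigma^2)$ and $\rho^2$ grows by $O(\sigma^3)$.

It follows that stage $k$ takes $(-1)^k\bar\theta$ from $-\epsilon+O(\sigma_k^2)$ to $\epsilon+O(\sigma_k^2)$ in $\asymp\epsilon\sigma_k^{-2}$ cycles. In particular $|\bar\theta|\le\epsilon+O(\sigma_0^2)$ at all times. The total growth of $\rho^2$ is $O(\sum_k\sigma_k)=O(1/k_0)$, which is at most $\epsilon^2$ for large $k_0$. Since $b^0=1$, the last identity in \eqref{eq:norm} gives $b=1+O(\epsilon^2)$. Together with \eqref{eq:boot}, these bounds show that center $t$ is admissible. This completes the induction.

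\emph{Step 4: the infinite trajectory.} The initial states whose first $t$ blocks start in the compact subsets given by Lemma~\ref{lem:steer} form a nonempty compact set, which decreases with $t$. Choose a state in the intersection of these sets. Every stage of its trajectory is finite, so $k\to\infty$. Claim (a) now follows from the bounds above, \eqref{eq:chi} and \eqref{eq:Pi}.

For (b), fix $\alpha$. One of the points $\pm\epsilon$ is at distance at least $\epsilon$ from $\alpha$. By Step 3, an absolute positive fraction of the cycles of each stage, and hence of its steps, have $\bar\theta$ within $\epsilon/4$ of that point. As $\theta=\bar\theta+O(\epsilon^2)$, these steps have $|\theta-\alpha|\ge\epsilon/2$. Stage $k$ has $\asymp\epsilon\sigma_k^{-26}$ steps, so consecutive stages have comparable lengths. Thus, once stage $0$ is over, the completed stages make up an absolute positive fraction of the first $n$ steps. This proves (b) for such $n$, and $C_0$ absorbs the remaining ones. \hfill$\square$

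\subsection{Proof of Theorem \ref{thm:main}}

We modify $P$ twice, keeping the trajectory of Prop.~\ref{prop:orbit}, and then pass to a game.

\emph{Step 1: actions that are never played.} Choose $\alpha_1,\dots,\alpha_M$ such that every $\theta\in[-3\epsilon,3\epsilon]$ has $(\theta-\alpha_l)^2\le c_0\epsilon^2/2$ for some $l$. The number $M$ can be taken to be an absolute constant. Add $M$ actions, with probabilities $x_l$ and initial regrets $-2\epsilon$, and set
\[
P_1\triangleq P+\frac\epsilon{C_0}\sum_{l=1}^Mx_l\big(c_0\epsilon^2-(\theta-\alpha_l)^2\big).
\]
As long as all $x_l$ vanish, the old regrets evolve as before. By \eqref{eq:dyn} and Prop.~\ref{prop:orbit}, the new regrets then satisfy
\[
R_l^n=-2\epsilon+\frac\epsilon{C_0}\sum_{t<n}\big(c_0\epsilon^2-(\theta^t-\alpha_l)^2\big)+\frac{b^n-1}{2d}<0 .
\]
By induction, the new actions are never played.

\emph{Step 2: the standard initialization.} Let $R^\circ$ be the vector of all initial regrets used so far. Then $\mathbf 1^TR^\circ=1-O(\epsilon)>0$. Add one more action $*$, and let $m$ be the total number of actions. Write $x_\circ$ for the probabilities of the actions other than $*$, and set
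\[
P_2\triangleq P_1(x_\circ)-x_*+x_*^2\,\tau^Tx_\circ,\qquad\tau\in\mathbb R^{m-1}.
\]
At the uniform point, the vector $(r_a-r_*)_{a\ne*}$ is an affine function of $\tau$ with linear part $m^{-2}(\mathrm{Id}-2\cdot\mathbf 1\mathbf 1^T)$. This matrix is invertible, and $\mathbf 1^Tr=0$ at the uniform point. So we can choose $\tau$ such that $r=(R^\circ,-\mathbf 1^TR^\circ)$ there. This vector is the state of Algorithm~\ref{alg:rm} for $P_2$ after one iteration from the uniform start, and it gives $x_*=0$. While $x_*=0$, the other regrets evolve as for $P_1$, and $r_*=-1-\Pi<0$. Hence, from iteration $1$ on, the algorithm follows the trajectory of Step 1.

\emph{Step 3: the gap.} By Prop.~\ref{prop:orbit}(a), the iterates approach the segment $\mathcal L$ on which each pair of actions has total probability $1/d$, $s=w=0$, $\chi=0$, and $|\theta|\le3\epsilon$. As $\mathcal L$ is convex, so do their averages. The cubic $P$ vanishes on $\mathcal L$, so $\Pi=\theta\,\partial_\theta P=0$ there. Therefore
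\[
\gap(x)\ge\max_lr_l(x)\ge\frac{c_0\epsilon^3}{2C_0}\qquad\text{for all }x\in\mathcal L .
\]
By continuity, the gaps of the iterates and of their averages have positive lower limits. Moreover, no iterate has zero gap. At such a point $r\le0$, with equality on the support of the iterate, so the algorithm would stay there forever. Thus $\inf_n\gap(x^n)>0$, which proves the theorem for the cubic $P_2$.

\emph{Step 4: the game.} Homogenize $P_2$ using $\mathbf 1^Tx=1$, and polarize. This gives a symmetric trilinear form $U$ with $U(x,x,x)=P_2(x)$ on the simplex. It is the expected payoff of a symmetric three-player identical-interest game. At $(x,x,x)$, the instantaneous regret vector of each player is one third of that of $P_2$ at $x$. Scaling the regrets does not change the strategies. So all three players follow the trajectory above, with one third of the gap. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:two}}

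It suffices to prove that $x^n$ converges. Indeed, if $x^n\to x^\star$, then $R_{ia}^n/n\to r_{ia}(x^\star)$, and Prop.~\ref{prop:br}(c) forces $r_{ia}(x^\star)\le0$.

Players with $z_i^n=0$ for all $n$ do not move, and we absorb them into $U$. For the others, Prop.~\ref{prop:br} gives $\rho_i^n\to\rho_i\in(0,\infty)$, $\Delta z^n\to0$ and $\Delta x^n\to0$, and $G^n\triangleq\sum_iG_i^n$ is summable. Note also that
\begin{equation}\label{eq:dz}
\Delta z_{ia}^n=\max\{r_{ia}^n,-z_{ia}^n\}\qquad\text{whenever }z_{ia}^n>0 .
\end{equation}

The functions $x_{ia}$ and $r_{ia}-r_{ia'}$ are affine in $x$. Choose a limit point $x^\star$ at which as few of them as possible vanish. Let $\mathcal A_i\triangleq\{a:r_{ia}(x^\star)=0\}$. By \eqref{eq:dz}, $\mathcal A_i$ contains the support of $x_i^\star$. Take a closed ball $\mathcal D$ around $x^\star$ on which all the functions $x_{ia}$, $r_{ia}-r_{ia'}$ and $r_{ia}$ that are nonzero at $x^\star$ stay nonzero.

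Suppose that $x^n\not\to x^\star$. After shrinking $\mathcal D$, we find times $n_k\to\infty$ with $x^{n_k}\to x^\star$ whose next exit times $n_k'$ from $\mathcal D$ are finite. Along a subsequence, $x^{n_k'}$ tends to a point $x^\circ$ on the boundary of $\mathcal D$. By the minimality of $x^\star$, the same affine functions vanish at $x^\circ$ and at $x^\star$. Let $v\triangleq x^\circ-x^\star\ne0$, and let $H$ be the Hessian of $U$. Then $v_i$ is supported on the support of $x_i^\star$, $\mathbf 1^Tv_i=0$, and $(Hv)_{ia}$ has a common value $\beta_i$ for all $a\in\mathcal A_i$. In particular $v^T\nabla U(x^\star)=0$.

For large $n$ with $x^n\in\mathcal D$, \eqref{eq:dz} gives $\Delta z_{ia}^n=r_{ia}^n$ on the support of $x_i^\star$. Hence
\[
v^T\Delta z^n=v^T\nabla U(x^n)=(Hv)^T(x^n-x^\star)=\sum_i\sum_{a\notin\mathcal A_i}\big((Hv)_{ia}-\beta_i\big)x_{ia}^n .
\]
If $a\notin\mathcal A_i$, then $|r_{ia}|\ge c>0$ on $\mathcal D$. If in addition $z_{ia}^n>0$ and $n$ is large, \eqref{eq:dz} forces $\Delta z_{ia}^n=-z_{ia}^n$, and Prop.~\ref{prop:br}(a) gives $cz_{ia}^n\le G^n$. So $|v^T\Delta z^n|\le CG^n$, with $C$ independent of $n$.

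Sum this over $n_k\le n<n_k'$, let $k\to\infty$, and use $z_i^n=\rho_i^nx_i^n/\|x_i^n\|$:
\[
0=\sum_i\rho_i\,(x_i^\circ-x_i^\star)^T\Big(\frac{x_i^\circ}{\|x_i^\circ\|}-\frac{x_i^\star}{\|x_i^\star\|}\Big)
=\sum_i\rho_i\big(\|x_i^\circ\|+\|x_i^\star\|\big)(1-\cos\varphi_i),
\]
where $\varphi_i$ is the angle between $x_i^\circ$ and $x_i^\star$. All these angles must vanish. Parallel probability vectors are equal, so $v=0$, a contradiction. \hfill$\square$

\end{document}
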